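\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Contractibility of unit groups of continuous rings]{Lattice truncations and the contractibility of unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An irreducible continuous ring $R$ in the sense of von Neumann carries a unique rank function, and the rank metric turns its unit group $\GL(R)$ into a topological group. We show that $\GL(R)$ is an absolute retract, and hence contractible, whenever $R$ is not discrete. If $R$ is also separable, then $\GL(R)$ is homeomorphic to $\ell_2$. This answers the question of Carderi and Thom whether the rank completion of $\bigcup_n\SL_{2^n}(\mathbb F_q)$ is contractible. The proof rests on the truncations $x\mapsto(x\wedge b)\vee a$, through which Abela, Chetcuti and Weber described unbounded convergence in lattices. We use them to prove that every path-connected metric lattice is an absolute retract, and we then pass from a lattice of submodules to the graphs of invertible elements.
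\end{abstract}
\maketitle

\section{Introduction}

Continuous rings were introduced by von Neumann \cite{vN} in order to coordinatize continuous geometries. A continuous ring is a regular ring whose principal right ideals form a continuous geometry. Every irreducible continuous ring $R$ has a unique rank function $\rho:R\to[0,1]$ and is complete in the metric $\rho(x-y)$. Either $R$ is a matrix ring over a division ring, in which case the metric is discrete, or $\rho(R)=[0,1]$. Examples of the second kind are the rank completion $M(D)$ of $\bigcup_n M_{2^n}(D)$ for a division ring $D$, the metric ultraproducts of matrix rings of unbounded size, and the ring of operators affiliated with a factor of type $\mathrm{II}_1$.

The unit group $\GL(R)$, with the rank metric, has attracted attention since the work of Carderi and Thom \cite{CT}. They studied the Polish group $A(q)=\GL(M(\mathbb F_q))$, which is the completion of $\bigcup_n\SL_{2^n}(\mathbb F_q)$, showed that it is extremely amenable and has no non-trivial continuous unitary representation, and asked whether it is contractible. To our knowledge, the strongest result in this direction is due to Schneider \cite{S}: $\GL(R)$ is path-connected and locally path-connected for every non-discrete irreducible continuous ring $R$.

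Contractibility is known for several analytic relatives of these groups. These include the unitary group of an infinite-dimensional Hilbert space \cite{Ku}, the automorphism group of the Lebesgue measure algebra \cite{Ke}, full groups of ergodic equivalence relations \cite{KT}, and unitary groups of separable $\mathrm{II}_1$ factors in the strong topology (\cite{PT} for a class including the McDuff factors, \cite{J} in general). The proofs use operator theory or first return maps, and neither is available in an abstract continuous ring.

Our starting point is the method of Abela, Chetcuti and Weber \cite{ACW}. They study a uniform lattice through the truncations
\[f_{a,b}(x):=(x\wedge b)\vee a\]
onto its order intervals, and regard a net as convergent when all its truncations converge. They work in distributive lattices, where the truncations are homomorphisms. We observe that the method remains useful in metric lattices, which need only be modular. There the truncations of a single path, which itself may have no limit, provide homotopies inside all the order intervals of a compact family at once. Together with the submodularity of the distance, this shows that every path-connected metric lattice is an absolute retract (Theorem \ref{lattice}).

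We apply this to the lattice of finitely generated submodules of $R^2$, which contains $R$ and $\GL(R)$ as sets of graphs. The outcome is that $\GL(R)$ is an absolute retract for \emph{every} non-discrete irreducible continuous ring (Theorem \ref{main}). No separability, approximation by matrix rings or restriction on the centre is required. In particular $A(q)$ is contractible, and it is even homeomorphic to $\ell_2$ (Corollary \ref{hilbert}).

The paper has four further sections. Section 2 contains a criterion for absolute retracts and a way of passing it to subspaces. Section 3 deals with metric lattices. In Section 4 we collect what is needed about continuous rings and prove that a compact family of submodules of equal dimension has a common complement (Proposition \ref{common}). Section 5 contains the results on $\GL(R)$.

\section{Averages, selections and absolute retracts}

A non-empty metric space $X$ is an \emph{absolute retract} if every continuous map into $X$, defined on a closed subset of a metric space, extends continuously to the whole space. Extending a map from $X\times\{0,1\}$ to $X\times[0,1]$, one sees that an absolute retract is contractible.

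A space is \emph{weakly contractible} if it is non-empty and every continuous map from a sphere $S^k$, $k\ge0$, into it is null-homotopic. For a non-empty space this holds as soon as the inclusion of each non-empty compact subset is null-homotopic.

Simplicial complexes carry the weak topology and may be of infinite dimension. The barycentric coordinates of a point $p$ are denoted by $p_v$.

\begin{defi}\label{av}
A non-empty metric space $(X,d)$ \emph{admits averages} if there is a constant $K$ with the following property. For every simplicial complex $P$, every family $(x_v)$ in $X$ indexed by the vertices of $P$, and every continuous $\eta:P\to(0,\infty)$, there is a continuous $h:P\to X$ such that
\[d(h(p),z)\le K\sum_v p_v\,d(x_v,z)+\eta(p)\qquad(p\in P,\ z\in X).\]
\end{defi}

It is essential that $K$ does not depend on the dimension of $P$. The next proof is the classical construction of Dugundji \cite{D}.

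\begin{prop}\label{dug}
A metric space which admits averages is an absolute retract.
\end{prop}

\begin{proof}
Let $A$ be a non-empty closed subset of a metric space $Z$ and let $u:A\to X$ be continuous. Choose a locally finite partition of unity $(\pi_v)$ on $Z\setminus A$ such that each $\pi_v$ vanishes outside a ball with centre $z_v\notin A$ and radius $r_v/4$, where $r_v:=\dist(z_v,A)$. Choose $a_v\in A$ with $\dist(z_v,a_v)\le2r_v$.

Let $P$ be the complex of all non-empty finite sets of indices $v$. By local finiteness, $\pi:=(\pi_v):Z\setminus A\to P$ is continuous. Apply Definition \ref{av} with $x_v:=u(a_v)$ and $\eta(p):=\sum_vp_vr_v$, and extend $u$ by $h\circ\pi$.

It remains to check continuity at a point $a\in A$. Let $z\notin A$ and $t:=\dist(z,a)$. If $\pi_v(z)>0$, then $r_v\le\frac43t$, and so $\dist(a_v,a)\le\frac94r_v+t\le4t$. Hence
\[d(h(\pi(z)),u(a))\le K\sup\{d(u(a'),u(a)):a'\in A,\ \dist(a',a)\le4t\}+\tfrac43t,\]
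which tends to $0$ with $t$.
\end{proof}

A continuous map $\Omega\to B$ is a \emph{Serre microfibration} if, for every homotopy $[0,1]^k\times[0,1]\to B$, each lift at time $0$ extends to a lift on $[0,1]^k\times[0,\varepsilon]$ for some $\varepsilon>0$. We use the following result of Weiss \cite[Lemma 2.2]{W}: \emph{a Serre microfibration with weakly contractible fibres is a Serre fibration}. It gives a selection lemma of the type considered by Uspenskij \cite{U}.

\begin{lem}\label{sel}
Let $P$ be a simplicial complex, $X$ a metric space and $\Omega\subseteq P\times X$. Suppose that
\begin{enumerate}[{\rm(i)}]
\item $\Omega\cap(\sigma\times X)$ is open in $\sigma\times X$ for every closed simplex $\sigma$ of $P$;
\item $\Omega_p:=\{x:(p,x)\in\Omega\}$ is weakly contractible for every $p\in P$.
\end{enumerate}
Then there is a continuous $h:P\to X$ with $h(p)\in\Omega_p$ for all $p\in P$.
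\end{lem}

\begin{proof}
The projection $\Omega\cap(\sigma\times X)\to\sigma$ is a Serre microfibration: by (i) and compactness, a lift can be continued for a short time by keeping its second coordinate fixed. By (ii) it is a Serre fibration with weakly contractible fibres. Consequently every section over $\partial\sigma$ extends to $\sigma$. Now construct $h$ by induction on the skeleta.
\end{proof}

\begin{prop}\label{sub}
Let $X$ admit averages and let $\emptyset\ne Y\subseteq X$. Suppose that $Y\cap B$ is empty or weakly contractible for every open ball $B$ of $X$. Then $Y$ admits averages.
\end{prop}

\begin{proof}
Let $P$, $(x_v)$ in $Y$ and $\eta$ be given. Choose $h:P\to X$ as in Definition \ref{av} for the function $\eta/3$. Lemma \ref{sel} applies to
\[\Omega:=\{(p,y)\in P\times Y:d(y,h(p))<\dist(h(p),Y)+\eta(p)/3\}\]
and yields a continuous selection $h':P\to Y$. For $z\in Y$ we have $\dist(h(p),Y)\le d(h(p),z)$, and therefore
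\[d(h'(p),z)\le2d(h(p),z)+\eta(p)/3\le2K\sum_vp_v\,d(x_v,z)+\eta(p).\qedhere\]
\end{proof}

\section{Truncations in metric lattices}

In this section, let $L$ be a \emph{metric lattice}, i.e. a non-empty lattice with a strictly increasing function $\delta:L\to\mathbb R$ such that $\delta(x\vee y)+\delta(x\wedge y)=\delta(x)+\delta(y)$. We do not assume that $L$ is bounded or complete. By \cite[Chapter X]{B},
\[d(x,y):=\delta(x\vee y)-\delta(x\wedge y)=2\delta(x\vee y)-\delta(x)-\delta(y)\]
is a metric satisfying
\begin{equation}\label{lip}
d(x\vee z,y\vee z)+d(x\wedge z,y\wedge z)\le d(x,y).
\end{equation}
Thus $f_{a,b}(x)$ is $1$-Lipschitz in each of $a$, $b$ and $x$. For $a\le b$, the map $f_{a,b}$ retracts $L$ onto $[a,b]$. In particular, if $L$ is path-connected, then so is every order interval.

\begin{lem}\label{trunc}
Let $L$ be path-connected, let $C$ be a non-empty compact space, and let $a,b:C\to L$ be continuous with $a\le b$. Then there is a homotopy $H$ from $a$ to $b$ such that $a(z)\le H(z,t)\le b(z)$ for all $z$ and $t$.
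\end{lem}

\begin{proof}
Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ such that $F_j$ is $2^{-j}$-dense in the compact set $a(C)\cup b(C)$. Put $l_j:=\bigwedge F_j$ and $u_j:=\bigvee F_j$. There is a continuous $c:\mathbb R\to L$ with $c(-j)=l_j$ and $c(j)=u_j$ for $j\ge1$, which maps $[-j-1,-j]$ into $[l_{j+1},l_j]$ and $[j,j+1]$ into $[u_j,u_{j+1}]$. Define
\[H(z,t):=f_{a(z),b(z)}(c(t))\qquad(z\in C,\ t\in\mathbb R).\]

Let $t\ge j$ and choose $x\in F_j$ with $d(x,b(z))\le2^{-j}$. Since $c(t)\wedge x=x$, \eqref{lip} gives $d(c(t)\wedge b(z),b(z))\le2^{1-j}$. Hence $d(H(z,t),b(z))\le2^{1-j}$.

Let $t\le-j$ and choose $x\in F_j$ with $d(x,a(z))\le2^{-j}$. Since $c(t)\le x$, we have $a(z)\le H(z,t)\le x\vee a(z)$. Hence $d(H(z,t),a(z))\le2^{-j}$.

So $H$ extends continuously to $C\times[-\infty,\infty]$, with end maps $a$ and $b$.
\end{proof}

The path $c$ need not converge at either end; only its truncations are required to. This is the point of view of \cite{ACW}.

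A function $\varphi:L\to\mathbb R$ is \emph{submodular} if $\varphi(x\vee y)+\varphi(x\wedge y)\le\varphi(x)+\varphi(y)$. It is classical that the minimizers of such a function form a sublattice. The next lemma is a topological substitute for this fact. For $r\in\mathbb R$ let
\[\Omega(\varphi,r):=\bigcup\{[a,b]:a\le b,\ \varphi(a)<r,\ \varphi(b)<r\}.\]

\begin{lem}\label{hull}
Let $L$ be path-connected, let $\varphi:L\to[0,\infty)$ be continuous and submodular, and let $r>\mu:=\inf\varphi$. Then $\Omega(\varphi,r)$ is open and weakly contractible.
\end{lem}

\begin{proof}
If $a\le y\le b$ and $y'\in L$, then
\begin{equation}\label{open}
a\wedge y'\le y'\le b\vee y',\qquad d(a\wedge y',a)\le d(y,y'),\qquad d(b\vee y',b)\le d(y,y').
\end{equation}
Hence all the sets $\Omega(\varphi,r')$ are open. Clearly $\Omega(\varphi,r)\ne\emptyset$.

Let $C\subseteq\Omega(\varphi,r)$ be compact and non-empty. Then $C\subseteq\Omega(\varphi,r-\varepsilon)$ for some $\varepsilon\in(0,r-\mu)$. Choose $m\in L$ with $\varphi(m)<\mu+\varepsilon$, so that $\varphi(m)<r$. For $y\in C$ there are $a\le y\le b$ with $\varphi(a),\varphi(b)<r-\varepsilon$, and
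\[\varphi(a\wedge m)\le\varphi(a)+\varphi(m)-\varphi(a\vee m)<r.\]
Therefore the intervals $[y\wedge m,y]\subseteq[a\wedge m,b]$ and $[y\wedge m,m]\subseteq[a\wedge m,m]$ lie in $\Omega(\varphi,r)$. By Lemma \ref{trunc}, the inclusion of $C$ is homotopic within $\Omega(\varphi,r)$ to $y\mapsto y\wedge m$, and this map is homotopic there to the constant $m$.
\end{proof}

We apply the lemma to weighted sums of distances. Their minimizers are the medians studied for finite lattices by Leclerc \cite{Le}, among others.

\begin{theo}\label{lattice}
Every path-connected metric lattice admits averages. In particular, it is an absolute retract.
\end{theo}

\begin{proof}
For fixed $x$, the function $y\mapsto\delta(y\vee x)$ is submodular, because $(y\wedge y')\vee x\le(y\vee x)\wedge(y'\vee x)$. Hence so is $y\mapsto d(y,x)$.

Let $P$, $(x_v)$ and $\eta$ be as in Definition \ref{av}, and put
\[\varphi_p(y):=\sum_vp_v\,d(x_v,y),\qquad r(p):=\inf\varphi_p+\eta(p)/2.\]
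Each $\varphi_p$ is submodular and $1$-Lipschitz. If $p,p'$ lie in a simplex $\sigma$ and $w$ is a vertex of $\sigma$, then
\[|\varphi_p(y)-\varphi_{p'}(y)|=\Big|\sum_v(p_v-p'_v)\big(d(x_v,y)-d(x_w,y)\big)\Big|\le\sum_v|p_v-p'_v|\,d(x_v,x_w).\]
So $r$ is continuous on $\sigma$, and $(p,y)\mapsto\varphi_p(y)$ is continuous on $\sigma\times L$. By \eqref{open} and Lemma \ref{hull}, the set $\{(p,y):y\in\Omega(\varphi_p,r(p))\}$ satisfies the assumptions of Lemma \ref{sel}. Let $h$ be a continuous selection.

Fix $p\in P$ and $z\in L$, and write $y:=h(p)$. There are $a\le y\le b$ with $\varphi_p(a),\varphi_p(b)<r(p)$. Averaging the triangle inequality gives
\[d(a,z)\le\varphi_p(a)+\varphi_p(z)\le2\varphi_p(z)+\eta(p)/2,\]
and the same bound holds for $d(b,z)$. Consequently
\[d(y,z)\le\big(\delta(b\vee z)-\delta(z)\big)+\big(\delta(z)-\delta(a\wedge z)\big)\le d(b,z)+d(a,z)\le4\varphi_p(z)+\eta(p).\]
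The last assertion follows from Proposition \ref{dug}.
\end{proof}

\begin{cor}\label{cover}
A metrically complete metric lattice is an absolute retract iff for all $a<b$ there is an $x$ with $a<x<b$.
\end{cor}

\begin{proof}
If $a<b$ and $[a,b]=\{a,b\}$, then $f_{a,b}$ shows that $L$ is disconnected. Suppose that there is no such pair. A maximal chain in an interval $[a,b]$ is closed, so $\delta$ maps it isometrically onto a closed subset of $[\delta(a),\delta(b)]$ containing both end points. By maximality this subset has no gaps. Hence $a$ and $b$ are joined by a path. Any $x$ and $y$ are then joined by a path through $x\wedge y$, and Theorem \ref{lattice} applies.
\end{proof}

\section{Continuous rings -- the tools}

From now on, let $R$ be a non-discrete irreducible continuous ring. By a \emph{module} we mean a finitely generated projective right $R$-module, and $L(E)$ denotes the set of finitely generated submodules of a module $E$. We identify $R$ with $\End(R)$ by left multiplication. We use the following standard facts, see \cite{vN} and \cite{G}.
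\begin{enumerate}[(R1)]
\item $L(E)$ is a complemented modular lattice under sum and intersection. The kernel and the image of a homomorphism of modules are again modules.
\item There is a dimension function $\delta$ on modules with $\delta(aR)=\rho(a)$ for $a\in R$. It is additive on direct sums and positive on non-zero modules. Two modules are isomorphic iff they have the same dimension, and $\delta(L(E))=[0,\delta(E)]$.
\item The metric lattice $(L(E),\delta)$ is metrically complete. The ring $\End(E)$ is complete in the metric $\rho(x-y)$, where $\rho(x):=\delta(\im x)$ for any homomorphism $x$ of modules.
\end{enumerate}
We have $\rho(xy)\le\min\{\rho(x),\rho(y)\}$, so that multiplication is continuous. Inversion in $\Aut(E)$ is isometric, since $g^{-1}-h^{-1}=g^{-1}(h-g)h^{-1}$. An element of $R$ is invertible iff it has rank $1$, so $\GL(R)$ is closed in $R$.

Halving $E$ repeatedly, we obtain idempotents $e_t\in\End(E)$, for dyadic $t\in[0,1]$, with
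\[e_0=0,\qquad e_1=1,\qquad e_se_t=e_te_s=e_s,\qquad\rho(e_t-e_s)=(t-s)\delta(E)\qquad(s\le t).\]
By (R3) they extend to a continuous path $(e_t)_{t\in[0,1]}$ with the same properties. We fix such a path for each module $E$. The lattice $L(E)$ is path-connected, since $t\mapsto x\wedge e_tE$ joins $0$ to $x$.

\begin{lem}\label{cont}
Let $E$ be a module.
\begin{enumerate}[{\rm(i)}]
\item The maps $\ker,\im:\End(E)\to L(E)$ are continuous.
\item If $p,p'\in\End(E)$ are idempotents with the same kernel, then $\rho(p-p')\le d(\im p,\im p')$.
\item For $s\in[0,\delta(E)]$ there is a continuous map $x\mapsto x^{[s]}$ on $\{x\in L(E):\delta(x)\ge s\}$ such that $x^{[s]}\le x$ and $\delta(x^{[s]})=s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\ker y\wedge\ker(y-y')\le\ker y'$ and $\im y'\le\im y\vee\im(y-y')$. These relations and their symmetric counterparts show that both maps are $2$-Lipschitz.

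(ii) The map $p-p'$ vanishes on $\ker p\oplus(\im p\wedge\im p')$.

(iii) Let $c_t:=e_tE$. The truncations $f_{0,x}(c_t)=x\wedge c_t$ form a continuous chain from $0$ to $x$. Let $x^{[s]}$ be its unique member of dimension $s$. If $x^{[s]}=x\wedge c_t$, then $y^{[s]}$ is comparable with $y\wedge c_t$, and so
\[d(y\wedge c_t,y^{[s]})=|\delta(y\wedge c_t)-\delta(x\wedge c_t)|\le d(x,y).\]
Hence $d(x^{[s]},y^{[s]})\le2d(x,y)$ by \eqref{lip}.
\end{proof}

By a theorem of von Neumann, two submodules of equal dimension have a common complement. We need the same for compact families. This is where the absence of atoms compensates for a possibly finite centre.

\begin{prop}\label{common}
Let $E$ be a module and let $W\subseteq L(E)$ be a non-empty compact set whose members all have the same dimension. Then the members of $W$ have a common complement in $E$.
\end{prop}

\begin{proof}
(i) \emph{If $E\ne0$ and $w_1,\dots,w_n\in L(E)\setminus\{E\}$, then there is a $q\ne0$ in $L(E)$ with $q\wedge w_i=0$ for all $i$.}

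We use induction on $n$, starting with $q=E$ for $n=0$. Let $q\neq0$ work for $w_1,\dots,w_{n-1}$. If $q\not\le w_n$, a complement of $q\wedge w_n$ in $q$ works for all $w_i$. So let $q\le w_n$. Choose $q'\ne0$ with $q'\wedge w_n=0$ and $n\delta(q')\le\delta(q)$. For $i<n$, the module $q\wedge(w_i\vee q')$ meets $w_i$ trivially, and so has dimension at most $\delta(q')$. Hence
\[b:=\bigvee_{i<n}\big(q\wedge(w_i\vee q')\big)\]
has dimension at most $\delta(q)-\delta(q')$. By (R2) there is an injective homomorphism $\theta:q'\to q$ with $\im\theta\wedge b=0$.

Let $v\in q'$. If $v+\theta v\in w_n$, then $v\in w_n$, so $v=0$. If $v+\theta v\in w_i$ for some $i<n$, then $\theta v\in b$, so again $v=0$. Thus $\{v+\theta v:v\in q'\}$ is a non-zero submodule as required.

(ii) \emph{Let $0\le s\le\delta(E)$ and $\delta(w_i)\le\delta(E)-s$ for $1\le i\le n$. If $\delta(q_0)\le s$ and $q_0\wedge w_i=0$ for all $i$, then there is a $q\ge q_0$ with $\delta(q)=s$ and $q\wedge w_i=0$ for all $i$.}

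Consider all $q\ge q_0$ with $\delta(q)\le s$ and $q\wedge w_i=0$ for all $i$. They form a closed set, and a chain in this set is a Cauchy net whose limit is an upper bound. So there is a maximal such $q$. Suppose that $\delta(q)<s$. Then $w_i\vee q\ne E$ for all $i$, and (i) gives a $q'\ne0$ which meets each $w_i\vee q$ trivially. We may assume that $\delta(q')\le s-\delta(q)$. Then $q\vee q'$ contradicts maximality.

(iii) Let $\delta(E)-s$ be the dimension of the members of $W$, and choose finite $2^{-j}$-dense subsets $W_j\subseteq W$. We construct submodules $q_j$ of dimension $s$ such that $q_j\wedge w=0$ for all $w\in W_j$. The first one is given by (ii). Once $q_j$ is chosen, \eqref{lip} yields
\begin{equation}\label{small}
\delta(q_j\wedge w)\le2^{-j}\qquad(w\in W).
\end{equation}
Apply (ii) in the module $q_j$ to the submodules $q_j\wedge w$, $w\in W_{j+1}$. This gives a $q'\le q_j$ of dimension $\max\{s-2^{-j},0\}$ which meets all members of $W_{j+1}$ trivially. By (ii) again, $q'$ extends to a suitable $q_{j+1}$, and $d(q_j,q_{j+1})\le2^{1-j}$.

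The limit $q$ of the sequence $(q_j)$ has dimension $s$, and $q\wedge w=0$ for all $w\in W$ by \eqref{small}. So $q$ is a complement of every $w\in W$.
\end{proof}

\section{The unit group}

We apply Proposition \ref{sub} twice: first to pass from $L(R^2)$ to $R$, and then to pass from $R$ to $\GL(R)$.

\begin{prop}\label{ring}
The metric space $R$ admits averages.
\end{prop}

\begin{proof}
For $x\in R$ let $\Gamma_x:=\{(v,xv):v\in R\}\in L(R^2)$. Since $\Gamma_x\wedge\Gamma_y\cong\ker(x-y)$, we have $d(\Gamma_x,\Gamma_y)=2\rho(x-y)$. By Theorem \ref{lattice} and Proposition \ref{sub}, it suffices to show that for $w\in L(R^2)$ and $r>0$ the set
\[T:=\{x\in R:d(\Gamma_x,w)<r\}\]
is empty or contractible.

Choose idempotents $e,f\in R$ such that $eR$ is the image of $w$ under the first coordinate projection and $(1-f)R=\{n:(0,n)\in w\}$. The projection $w\to eR$ splits. So there is an $x_0\in R$ with
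\[w=\{(v,x_0v+n):v\in eR,\ n\in(1-f)R\}.\]
Then $\Gamma_x\wedge w$ is isomorphic to $\{v\in eR:f(x-x_0)v=0\}$, whence
\[d(\Gamma_x,w)=1+\delta(w)-2\rho(e)+2\rho\big(f(x-x_0)e\big).\]
The path $\gamma_t:=fe_tf+(1-f)e_t(1-f)$ joins $0$ to $1$, and $f\gamma_t=fe_tf$. Hence $\rho(f\gamma_t(x-x_0)e)\le\rho(f(x-x_0)e)$. Thus, if $T\ne\emptyset$, the homotopy $(x,t)\mapsto x_0+\gamma_t(x-x_0)$ contracts $T$ within itself.
\end{proof}

The next proof combines Proposition \ref{common} with Gaussian elimination and Whitehead's lemma.

\begin{lem}\label{aut}
For every module $E$, the group $\Aut(E)$ is weakly contractible.
\end{lem}

\begin{proof}
Let $C\subseteq\Aut(E)$ be compact and non-empty. Write $E=F_1\oplus F_2$ with $F_1\cong F_2$, and regard the endomorphisms of $E$ as $2\times2$ matrices over $\End(F_1)$. Put
\[U(y):=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad V(y):=\begin{pmatrix}1&0\\y&1\end{pmatrix}.\]
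We first deform $C$ into the subgroup $\{\diag(u,1):u\in\Aut(F_1)\}$.

By Lemma \ref{cont}(i) and Proposition \ref{common}, the submodules $F_2$ and $gF_2$ ($g\in C$) have a common complement. Being a complement of $F_2$, it equals $V(x)F_1$ for some $x$. For $g\in C$ let $h:=V(-x)g$. Then $hF_2$ is a complement of $F_1$, which means that the entry $h_{22}$ is invertible. With $u(g):=(h_{11}-h_{12}h_{22}^{-1}h_{21})h_{22}$ we obtain
\[g=V(x)\,U(h_{12}h_{22}^{-1})\,\diag(u(g),1)\,\diag(h_{22}^{-1},h_{22})\,V(h_{22}^{-1}h_{21}).\]
Moreover, for invertible $y$,
\[\diag(y,y^{-1})=U(y)V(-y^{-1})U(y)\,U(-1)V(1)U(-1).\]
Thus $g$ is a product of $\diag(u(g),1)$ and nine factors of the form $U(y)$ or $V(y)$, all depending continuously on $g$. Replacing the entry $y$ of each of these nine factors by $e_ty$ gives a homotopy in $\Aut(E)$ between the inclusion of $C$ and $g\mapsto\diag(u(g),1)$.

Now repeat the construction with the compact set $u(C)\subseteq\Aut(F_1)$, and so on, extending all automorphisms by the identity on the discarded summands. The $j$-th homotopy, $j\ge0$, takes place in the automorphism group of a summand of dimension $2^{-j}\delta(E)$. So it stays within distance $2^{-j}\delta(E)$ of $1$. Running it during the time interval $[1-2^{-j},1-2^{-j-1}]$, we obtain a homotopy which extends continuously to time $1$ with constant value $1$.
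\end{proof}

\begin{prop}\label{balls}
For $a\in R$ and $r>0$, the set $T:=\{g\in\GL(R):\rho(g-a)<r\}$ is empty or weakly contractible.
\end{prop}

\begin{proof}
Let $C\subseteq T$ be compact and non-empty, and put $s:=\max_{g\in C}\rho(g-a)<r$. We shall contract $C$ through invertible elements each of which agrees with $a$ on some submodule of dimension $1-s$. All such elements belong to $T$.

By Lemma \ref{cont}, the submodule $k(g):=(\ker(g-a))^{[1-s]}$ depends continuously on $g\in C$. Since $a$ agrees with $g$ on $k(g)$, we have $k(g)\wedge\ker a=0$. By Proposition \ref{common}, the submodules $k(g)\vee\ker a$ have a common complement $q_0$. Then $q:=q_0\vee\ker a$ is a common complement of the $k(g)$. It contains $\ker a$ and has dimension $s$.

Let $p(g)$ be the idempotent with image $k(g)$ and kernel $q$. It is continuous in $g$ by Lemma \ref{cont}(ii). Fix $g_0\in C$ and put $p_0:=p(g_0)$. As $p(g)$ and $p_0$ have the same kernel, $p(g)-p_0\in(1-p_0)Rp_0$. Hence the elements
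\[p_t(g):=p_0+(1-p_0)e_t\,(p(g)-p_0)\qquad(t\in[0,1])\]
are idempotents with kernel $q$, and they join $p_0$ to $p(g)$. The map $a$ is injective on $p_t(g)R$, because $\ker a\le q$. So the submodules $ap_t(g)R$, for $g\in C$ and $t\in[0,1]$, form a compact family of constant dimension $1-s$. Choose a common complement $q'$ for this family.

Let $p'(g)$ be the idempotent with image $ap(g)R=g\,k(g)$ and kernel $q'$; it is also continuous in $g$. Since $gq$ is a complement of $g\,k(g)$, the map
\[\theta(g):=(1-p'(g))\,g|_q:q\to q'\]
is an isomorphism, and it depends continuously on $g$. We now perform three homotopies, writing $p$, $p_t$, $p'$ and $\theta$ for the values at $g$.

(i) Consider $g-p'(1-e_t)p'g(1-p)$. It agrees with $a$ on $pR$. It equals $(1-n)g$, where $n:=p'(1-e_t)p'g(1-p)g^{-1}$. As $(1-p)g^{-1}p'=0$, we have $n^2=0$, so this element is invertible. It equals $g$ for $t=1$ and $ap+\theta(1-p)$ for $t=0$.

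(ii) Consider $ap_t+\theta(1-p_t)$. It agrees with $a$ on $p_tR$. It maps $p_tR$ isomorphically onto $ap_tR$ and $q$ isomorphically onto the complement $q'$, and so it is invertible. It joins $ap+\theta(1-p)$ to $ap_0+\theta(1-p_0)$.

(iii) The space of isomorphisms $q\to q'$ is isometric to $\Aut(q)$. By the proof of Lemma \ref{aut}, the map $g\mapsto\theta(g)$ is null-homotopic in this space. Inserting such a homotopy in $ap_0+\theta(1-p_0)$, we reach a constant map through invertible elements which agree with $a$ on $p_0R$.
\end{proof}

\begin{theo}\label{main}
Let $R$ be a non-discrete irreducible continuous ring. Then $\GL(R)$, with the rank metric, is an absolute retract. In particular, $\GL(R)$ is contractible.
\end{theo}

\begin{proof}
By Propositions \ref{ring}, \ref{balls} and \ref{sub}, $\GL(R)$ admits averages. Now apply Proposition \ref{dug}.
\end{proof}

\begin{rem}
Lemma \ref{aut} alone shows that all homotopy groups of $\GL(R)$ vanish. This does not imply contractibility unless the group is known to have the homotopy type of a CW complex. The gap is closed by the dimension-free estimate in Theorem \ref{lattice}.
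\end{rem}

We recall the theorem of Dobrowolski and Toru\'nczyk \cite{DT}: a Polish group which is an absolute retract and is not locally compact is homeomorphic to $\ell_2$.

\begin{cor}\label{hilbert}
If $R$ is separable, then $\GL(R)$ is homeomorphic to $\ell_2$. In particular, $A(q)$ is homeomorphic to $\ell_2$ for every prime power $q$.
\end{cor}

\begin{proof}
Being closed in $R$, the group $\GL(R)$ is Polish. It remains to see that it is not locally compact. Given $r>0$, choose a summand $F\oplus F$ of $R$ with $0<\delta(F)<r$. The idempotents
\[y_j:=\sum_{1\le i\le2^j,\ i\text{ odd}}\big(e_{i2^{-j}}-e_{(i-1)2^{-j}}\big)\in\End(F)\qquad(j\ge1)\]
have mutual distance $\delta(F)/2$. So do the automorphisms $U(y_j)$, extended by the identity on a fixed complement of $F\oplus F$, and they lie within distance $r$ of $1$. Hence no neighbourhood of $1$ is compact.

Finally, $M(\mathbb F_q)$ is the completion of a countable ring, and so is separable.
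\end{proof}

Theorem \ref{main} answers the question of \cite{CT}, and Corollary \ref{hilbert} shows that the groups $A(q)$ are all homeomorphic. Their quotients by the scalars behave differently.

\begin{cor}\label{proj}
Let $K$ be a subfield of the centre of $R$. Then $\GL(R)/K^\times$ has fundamental group $K^\times$, and all its higher homotopy groups vanish. In particular, for distinct prime powers $q$ the groups $A(q)/\mathbb F_q^\times$ are not homotopy equivalent.
\end{cor}

\begin{proof}
Distinct elements of $K$ have invertible difference, and so have distance $1$. Thus $K^\times$ is a discrete central subgroup, and $\GL(R)\to\GL(R)/K^\times$ is a covering map. Its total space is contractible by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} K. Abela, E. Chetcuti and H. Weber, \emph{Lattice uniformities inducing unbounded convergence}, J. Math. Anal. Appl. \textbf{523} (2023), 126994.

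\bibitem{B} G. Birkhoff, \emph{Lattice theory}, 3rd ed., Amer. Math. Soc., Providence, 1967.

\bibitem{CT} A. Carderi and A. Thom, \emph{An exotic group as limit of finite special linear groups}, Ann. Inst. Fourier \textbf{68} (2018), 257--273.

\bibitem{DT} T. Dobrowolski and H. Toru\'nczyk, \emph{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. \textbf{12} (1981), 229--235.

\bibitem{D} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{G} K. R. Goodearl, \emph{Von Neumann regular rings}, 2nd ed., Krieger, Malabar, 1991.

\bibitem{J} D. Jekel, \emph{The unitary group of a $\mathrm{II}_1$ factor is SOT-contractible}, preprint, 2025.

\bibitem{Ke} M. Keane, \emph{Contractibility of the automorphism group of a nonatomic measure space}, Proc. Amer. Math. Soc. \textbf{26} (1970), 420--422.

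\bibitem{KT} J. Kittrell and T. Tsankov, \emph{Topological properties of full groups}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 525--545.

\bibitem{Ku} N. H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem{Le} B. Leclerc, \emph{Medians and majorities in semimodular lattices}, SIAM J. Discrete Math. \textbf{3} (1990), 266--276.

\bibitem{vN} J. von Neumann, \emph{Continuous geometry}, Princeton University Press, Princeton, 1960.

\bibitem{PT} S. Popa and M. Takesaki, \emph{The topological structure of the unitary and automorphism groups of a factor}, Comm. Math. Phys. \textbf{155} (1993), 93--101.

\bibitem{S} F. M. Schneider, \emph{Geometric properties of unit groups of von Neumann's continuous rings}, preprint, 2025.

\bibitem{U} V. V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. \textbf{85} (1998), 351--374.

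\bibitem{W} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. \textbf{7} (2005), 185--195.

\end{thebibliography}

\end{document}
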